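\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\AFB}{\operatorname{AFB}}

\title[Posets accessible from below]{A Short Proof that Planar Posets
Accessible from Below Have Dimension at Most~$6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar poset with only one minimal element has dimension at most~$3$.
Bir\'o, Bosek, Smith, Trotter, Wang and Young obtained the bound~$6$ for
posets having a plane diagram whose minimal elements are all accessible
from below. We give a short, self-contained proof of their theorem. Join
a new point to the minimal elements by non-crossing curves, and split
these elements into two classes by the parity of the number of full turns
their curves make. Each class generates an up set of dimension at
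most~$3$, and the bound follows as $3+3$.
\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite. A \textit{realizer} of a poset $P$
is a non-empty set of linear extensions whose intersection is the order
of~$P$. Following Dushnik and Miller~\cite{DM}, the smallest size of a
realizer is called the \textit{dimension} of $P$ and is written $\dim(P)$.

Kelly~\cite{Kel} showed that planar posets have unbounded dimension, and
much work has gone into finding what else must be large when the
dimension is. There are linear bounds in terms of the height~\cite{JMW},
the number of minimal elements~\cite{TW} and the order of the largest
standard example~\cite{PD2}. The subject goes back to Trotter and
Moore~\cite{TM}, who proved that a planar poset with a single minimal
element has dimension at most~$3$.

A \textit{plane diagram} of $P$ represents the elements by distinct points
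of the plane, and each cover relation $x<y$ by an \textit{edge}, a
polygonal arc rising strictly from $x$ to~$y$. An edge contains no element
other than its ends, and two edges meet only in a common end. The
unbounded component of the complement of the diagram is the
\textit{exterior region}. A minimal element $m$ is \textit{accessible from
below} if some vertical segment with upper end $m$ lies, apart from $m$,
in the exterior region. We call $P$ an \textit{$\AFB$-poset} if it has a
plane diagram in which all minimal elements have this property. Our goal
is a simpler proof of the following theorem of Bir\'o, Bosek, Smith,
Trotter, Wang and Young~\cite{AFB}.

\begin{theorem}\label{thm:main}
Every $\AFB$-poset has dimension at most~$6$.
\end{theorem}

The argument in~\cite{AFB} first enlarges the poset by a recursive
construction, so that only pairs involving a minimal element remain to be
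treated. It then sorts those pairs into eight types, splits one type
further, and excludes alternating cycles case by case. We replace all of
this with one count of angles, which yields a stronger structural
statement.

\begin{theorem}\label{thm:split}
Every $\AFB$-poset is the union of two up sets, each of dimension at
most~$3$.
\end{theorem}

The two up sets may overlap, and one of them may be empty.

Section~\ref{sec:background} fixes notation and proves the Trotter--Moore
bound in the form we need. Both theorems are proved in
Section~\ref{sec:proof}. Section~\ref{sec:close} contains an example and
an open problem.

Several ingredients are borrowed. Lemma~\ref{lem:three} adapts the proof
of the Trotter--Moore theorem by Trotter and Wang~\cite{TW}, which is
summarized in~\cite{AFB}, and it compares leftmost and rightmost paths in
the manner of Blake, Micek and Trotter~\cite{BMT}. Counting turns is a
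standard tool in the study of upward drawings~\cite{BDLM,DGL}. Paying a
factor of two to separate even layers from odd ones is familiar from the
unfolding method of Streib and Trotter~\cite{ST}. What appears to be new
is the use of turning numbers to define the layers, and with it
Theorem~\ref{thm:split}.

\section{Background Material}\label{sec:background}

A linear extension \textit{reverses} an incomparable pair $(x,y)$ if it
puts $y$ before~$x$. A non-empty set of linear extensions is a realizer
exactly when every ordered incomparable pair is reversed by one of its
members. A subposet $U$ is an \textit{up set} if $x\in U$ and $x\le y$
imply $y\in U$. By a \textit{path} we always mean a witnessing path, that
is, a sequence of elements in which each is covered by the next. In a
drawing, we identify a path with the curve formed by its edges.

At each corner of a directed polygonal curve, the direction changes by a
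signed angle in $(-\pi,\pi)$, counted as positive when counterclockwise.
The sum of these angles is the \textit{turning} of the curve. Apart from
the Jordan curve theorem, the only outside result we use is the classical
theorem on exterior angles (see~\cite{Hopf}).

\begin{theorem}\label{thm:turning}
The turning of a simple closed polygon is $2\pi$ or $-2\pi$.
\end{theorem}

\subsection{Posets with a Zero}

Let $Q$ be a poset with a least element~$0$. A \textit{stemmed diagram} of
$Q$ consists of a plane diagram of $Q-\{0\}$, a further point $0$, and,
for each minimal element $m$ of $Q-\{0\}$, a simple polygonal arc from $0$
to $m$, called the \textit{stem} of~$m$. We require the following.
\begin{enumerate}
\item Two stems meet only in $0$, and the stem of $m$ meets the diagram of
$Q-\{0\}$ only in~$m$.
\item All other points of the drawing are higher than $0$.
\item The last segment of each stem points vertically upward.
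\end{enumerate}
The stems serve as the edges at $0$. They may wind around the rest of the
drawing, but like all other edges they begin and end by going up. Hence
the edges leaving an element are ordered from left to right, and so are
the edges entering it.

A \textit{lens} is formed by two distinct paths that have the same first
element, its \textit{bottom}, and the same last element, its \textit{top},
and share no other element. The path that leaves the bottom on the left is
the \textit{left side}, and the other is the \textit{right side}. The lens
is \textit{twisted} if the left side enters the top to the right of the
right side. See Figure~\ref{fig:lens}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\begin{scope}
\fill[black!12] (0,0)--(-.6,.6)--(-.6,1)--(0,2)--(.6,1.2)--(.6,.6)--cycle;
\draw[dashed] (0,0)--(-.6,.6)--(-.6,1) (0,0)--(.6,.6)--(.6,1.2);
\draw[thick] (-.6,1)--(0,2)--(.6,1.2);
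\foreach \p in {(0,0),(-.6,1),(.6,1.2),(0,2)} \fill \p circle (1.6pt);
\node[below] at (0,0) {$0$};
\node[left] at (-.6,1) {$m$};
\node[right] at (.6,1.2) {$m'$};
\end{scope}
\begin{scope}[xshift=4.3cm]
\fill[black!12] (0,0)--(-1.4,.5)--(-1.4,2.5)--(1.3,2.5)--(1.3,.7)--(.6,.7)
 --(.6,1.2)--(0,2)--(-.6,1)--(-.6,.6)--cycle;
\draw[dashed] (0,0)--(-.6,.6)--(-.6,1);
\draw[dashed] (0,0)--(-1.4,.5)--(-1.4,2.5)--(1.3,2.5)--(1.3,.7)--(.6,.7)--(.6,1.2);
\draw[thick] (-.6,1)--(0,2)--(.6,1.2);
\foreach \p in {(0,0),(-.6,1),(.6,1.2),(0,2)} \fill \p circle (1.6pt);
\node[below] at (0,0) {$0$};
\node[left] at (-.6,1) {$m$};
\node[right] at (.6,1.2) {$m'$};
\end{scope}
\end{tikzpicture}
\caption{Two lenses, with stems dashed and interiors shaded. The second is
twisted, and there the stem of $m'$ makes one full turn.}
\label{fig:lens}
\end{figure}

A lens is a simple closed polygon whose unique lowest point is its bottom.
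Near the bottom, its interior is therefore the wedge between the two
sides. It follows that, all the way from bottom to top, the interior lies
on the right hand of the left side and on the left hand of the right side.
This gives three facts.
\begin{itemize}
\item[(a)] An edge leaving the bottom starts into the interior exactly
when it lies between the two sides.
\item[(b)] An edge leaving an inner element of the left side starts into
the interior exactly when it is right of the edge by which that side
leaves the element. The mirror statement holds for the right side.
\item[(c)] If the lens is not twisted, no edge leaving the top starts into
the interior.
\end{itemize}

\begin{lemma}\label{lem:three}
If $Q$ has a stemmed diagram with no twisted lens, then $\dim(Q)\le3$.
\end{lemma}

\begin{proof}
For paths $A$ and $B$ starting at $0$, write $A\prec B$ if they fork and
$A$ takes the left edge at their first fork. This relation is transitive,
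and it linearly orders the paths from $0$ to any given element~$y$. Let
$W_L(y)$ be the least of these paths and $W_R(y)$ the greatest.

List all paths starting at $0$ lexicographically, so that a path comes
before its extensions and, at a fork, right comes before left. Then
$W_L(y)$ is the last path in the list that ends at~$y$. Let $L_1$ order
the elements $y$ of $Q$ by the positions of the paths $W_L(y)$. If $x<y$
in $Q$, then $W_L(x)$ extends to a path ending at $y$, so $x<y$ in~$L_1$.
Thus $L_1$ is a linear extension. Exchanging left and right gives a second
linear extension~$L_2$.

\medskip
\noindent\textbf{Claim.}\quad
If neither $L_1$ nor $L_2$ reverses the incomparable pair $(x,y)$, then
$z<y$ in $L_1$ whenever $z\ge x$ in~$Q$.

\medskip
The claim supplies a third extension, as follows. Among the elements
$z\ge x$, let $\varphi(x)$ be the last in~$L_1$. Let $L_3$ list the
elements $x$ in decreasing $L_1$-order of $\varphi(x)$, with ties broken
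by~$L_1$. If $x<x'$ in $Q$, then $\varphi(x)\ge\varphi(x')$ in $L_1$, so
$L_3$ is a linear extension. For a pair as in the claim we have
$\varphi(x)<y\le\varphi(y)$ in $L_1$, so $L_3$ reverses it. Hence
$\{L_1,L_2,L_3\}$ is a realizer.

It remains to prove the claim. As $x$ and $y$ are incomparable, a path to
one of them never extends a path to the other. So the hypothesis says that
$W_L(y)\prec W_L(x)$ and $W_R(x)\prec W_R(y)$. Consequently,
\begin{equation}\label{eq:between}
W_L(y)\prec A\prec W_R(y)\qquad\text{for every path $A$ from $0$ to $x$.}
\end{equation}
The union of $W_L(y)$ and $W_R(y)$ is a string of common edges and lenses.
The left side of each of these lenses belongs to $W_L(y)$, since otherwise
we could move $W_L(y)$ further left.

We first show that $x$ is in the interior of one of these lenses. Take a
path $A$ from $0$ to $x$, and let $u$ be its last element on
$W_L(y)\cup W_R(y)$. Then $u\notin\{x,y\}$. Let $e$ be the edge by which
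$A$ leaves~$u$. If $u$ is on $W_L(y)$, then $e$ is right of the edge by
which $W_L(y)$ leaves $u$; otherwise, following $W_L(y)$ to $u$ and then
$A$ to $x$ would contradict~\eqref{eq:between}. Likewise, if $u$ is on
$W_R(y)$, then $e$ is left of the edge by which $W_R(y)$ leaves~$u$. So
$e$ starts into the interior of one of the lenses, say $C$, by (a) if $u$
is on both paths and by (b) if it is on only one. After $u$, the path $A$
avoids $C$, and so $x$ is in the interior of~$C$.

Now let $z\ge x$. All elements of $C$ are at most $y$, so a path from $x$
to $z$ misses $C$, and $z$ too is in the interior. The point $0$ is not,
so $W_L(z)$ has a last element $p$ on $C$, and its next edge $f$ starts
into the interior. By (c), $p$ is not the top of~$C$. Let $B$ be the path
that follows $W_L(z)$ to $p$ and then continues to $y$, along $W_L(y)$ if
$p$ is on $W_L(y)$ and along $W_R(y)$ otherwise. By the definition of
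$W_L(y)$, we have $W_L(y)\preceq B$.

If $p$ is on $W_L(y)$, then by (a) or (b) the edge $f$ is right of the
edge by which $B$ leaves $p$, and so $W_L(y)\preceq B\prec W_L(z)$. If $p$
is not on $W_L(y)$, then $W_L(y)$ and $B$ fork before $B$ reaches $p$,
hence while $B$ still agrees with $W_L(z)$. In both cases
$W_L(y)\prec W_L(z)$, which gives $z<y$ in~$L_1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We begin by checking that Theorem~\ref{thm:split} implies
Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Reduction.}\quad
If $P$ is the union of two non-empty up sets $U_0$ and $U_1$, then
$\dim(P)\le\dim(U_0)+\dim(U_1)$.

\begin{proof}
For $i=0,1$, take a smallest realizer of $U_i$, and put a linear extension
of $P-U_i$ in front of each of its members. As $U_i$ is an up set, the
results are linear extensions of~$P$. Given an incomparable pair $(x,y)$,
choose $i$ with $x\in U_i$. If $y\in U_i$, then one of the extensions
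built from $U_i$ reverses $(x,y)$. If $y\notin U_i$, then all of them do.
\end{proof}

Now fix a plane diagram of $P$ in which all minimal elements are
accessible from below. Add a new least element $0$, placed lower than the
whole diagram. We draw the stems one at a time. The part of the exterior
region that is higher than $0$ is open and connected, so from a minimal
element $m$ there is a simple polygonal arc that starts vertically
downward and runs through this part to~$0$. If the arc meets an earlier
stem before reaching $0$, stop it just short of the first meeting and
continue closely alongside that stem to~$0$. Reversed, this arc is the
stem of~$m$. The result is a stemmed diagram of $P\cup\{0\}$.

We measure directions counterclockwise from the positive horizontal axis,
so that the upward directions are the angles in $(0,\pi)$. The stem of $m$
starts in some direction $\alpha\in(0,\pi)$ and ends in direction $\pi/2$.
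Its turning is therefore
\[
\pi/2-\alpha+2\pi\,w(m)
\]
for an integer $w(m)$, the signed number of full turns it makes.

\begin{lemma}\label{lem:parity}
Every twisted lens has bottom $0$, and its sides begin with the stems of
minimal elements $m$ and $m'$ for which $|w(m)-w(m')|=1$.
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'\in(0,\pi)$ be the first and last directions of the
left side, and let $\beta,\beta'\in(0,\pi)$ be those of the right side.
The left side leaves the bottom on the left and enters the top from the
right, so $\alpha>\beta$ and $\alpha'>\beta'$.

A curve whose segments all point upward has turning equal to its last
direction minus its first. Hence the left and right sides have turnings
\[
\alpha'-\alpha+2\pi a\qquad\text{and}\qquad\beta'-\beta+2\pi b.
\]
Here $a=b=0$ if the bottom is not $0$, while $a=w(m)$ and $b=w(m')$ if the
sides begin with the stems of $m$ and $m'$, respectively.

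Go around the lens, up the right side and down the left side. At the top
the direction changes by $\alpha'-\beta'-\pi\in(-\pi,0)$, and at the
bottom it changes by $\beta-\alpha+\pi\in(0,\pi)$. The turning of the lens
is thus
\[
(\beta'-\beta+2\pi b)+(\alpha'-\beta'-\pi)-(\alpha'-\alpha+2\pi a)
+(\beta-\alpha+\pi)=2\pi(b-a).
\]
Theorem~\ref{thm:turning} gives $|b-a|=1$, and in particular the bottom
is~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
For $i=0,1$, let $M_i$ be the set of minimal elements $m$ of $P$ with
$w(m)\equiv i\pmod 2$, and let $U_i$ be the up set generated by~$M_i$.
Then $P=U_0\cup U_1$. The minimal elements of $U_i$ are those in $M_i$,
and since $U_i$ is an up set, its cover relations are cover relations
of~$P$. So the edges within $U_i$, together with the stems of the elements
of $M_i$, form a stemmed diagram of $U_i\cup\{0\}$. By
Lemma~\ref{lem:parity} it has no twisted lens, and Lemma~\ref{lem:three}
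gives $\dim(U_i)\le3$.
\end{proof}

Together with the reduction, this proves Theorem~\ref{thm:main}.

\section{Closing Comments and Open Problems}\label{sec:close}

For a given diagram, it may be impossible to avoid twisted lenses by a
good choice of stems. Consider the tree with elements
\begin{gather*}
m_1=(1,-2),\quad m_2=(2,3),\quad m_3=(-2,4),\quad m_4=(-1,-1),\\
z=(0,0),\quad y=(-5,5),\quad y'=(5,6)
\end{gather*}
and straight edges $m_1z$, $m_4z$, $zy$, $zy'$, $m_3y$ and $m_2y'$. A
counterclockwise walk around it meets the minimal elements in the order
$m_1,m_2,m_3,m_4$, so the stems leave $0$ in a cyclic shift of this order.
To avoid twisted lenses, they would have to leave in the order
$m_2,m_4,m_1,m_3$.

This tree also bears on a step in the June 2019 arXiv version
of~\cite{AFB}. Claim~3 there asserts that one linear extension reverses
all pairs of Types $2B$ and~$2D$. If the envelope used there is started at
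$m_1$, then $(m_2,y)$ has Type~$2B$ and $(m_3,y')$ has Type~$2D$. Since
$m_2<y'$ and $m_3<y$, no linear extension reverses both. So that claim
does not hold for an arbitrary starting point. We have not checked whether
the journal version differs here. The proof above does not use the claim,
and it confirms the theorem as stated.

Our argument does not improve the constant, and it leaves open a question
raised in~\cite{AFB}.

\begin{question}
What is the largest dimension of an $\AFB$-poset?
\end{question}

The answer is at least $3$, because every planar poset with a least
element is an $\AFB$-poset and such posets can have dimension~$3$. The
reduction treats $U_0$ and $U_1$ independently, so one way to get below
$6$ might be to let the two up sets share a linear extension.

\end{document}
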